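\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Dt}{\widetilde D}
\newcommand{\Lap}{\mathcal L}
\newcommand{\pc}{\mathsf c}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\title{Heat flow in polyhedra and the sharp remainder for polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the heat content of a polyhedral subset of a polyhedral domain in $\R^n$ with Neumann, Dirichlet or mixed boundary conditions. We show that it is a polynomial in $t^{1/2}$ up to an error $O(t^{1/2}e^{-\ell^2/4t})$, where $\ell$ is an explicit geometric length. For almost every polygonal subdomain of a polygon with reflecting edges, we find the leading term of the error and deduce that this exponent is optimal.
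\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, and call a subset of $\R^n$ polyhedral if it is a finite Boolean combination of half-spaces. A \emph{configuration} $X=(D,Z,\Dt)$ consists of polyhedral sets such that $D$ is open, $Z\subset\partial D$ is closed, and $\Dt\subset D$ is open and bounded. After a change on a null set, we assume that $\Dt$ is the interior of its closure in $D$.

We impose a Dirichlet condition on $Z$ and a Neumann condition on $\partial D\setminus Z$. That is, $\Lap$ is the operator of the form $\int_D|\nabla u|^2$ on the closure $V$ in $H^1(D)$ of the functions that vanish near $Z$. With $f=\one_{\Dt}$, the heat content of $\Dt$ is
\[
H(t):=\langle e^{-t\Lap}f,f\rangle .
\]

In \cite{FG}, Farrington and Gittins consider a bounded polygon $D\subset\R^2$ with $Z=\emptyset$. They prove that, for some $C>0$,
\begin{equation}\label{eq:FG}
H(t)=|\Dt|-\frac{|D\cap\partial\Dt|}{\pi^{1/2}}t^{1/2}
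+\Big(\sum a(\gamma)+\sum b(\gamma,\beta)+\sum c(\gamma,\beta,\alpha)\Big)t+O(e^{-C/t})
\end{equation}
as $t\downarrow0$. The sums run over three types of vertices, and $a,b,c$ are explicit functions of the angles. Planar formulae of the same form were obtained earlier for Dirichlet edges \cite{vdBS}, for open edges \cite{vdBG}, and for a mixture of the two \cite{vdBGG}. In these proofs the constant $C$ comes from an auxiliary partition of the polygon and is not claimed to be optimal. Junctions of Dirichlet and Neumann conditions on a smooth boundary are studied in \cite{BGKK}.

More is known about the exponent for the heat trace. A formal link with billiard trajectories is given in \cite{SS}. In \cite{MR}, M\aa rdby and Rowlett find the sharp exponent for integrable polygons, and conjecture that for convex polygons it is determined by the shortest closed geodesic. In \cite{Ma}, M\aa rdby obtains an explicit exponent for the Neumann heat trace of a general polygon.

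In this paper we extend \eqref{eq:FG} to all configurations in all dimensions, with an explicit exponent. We then show that, in the setting of \cite{FG}, this exponent is almost always the best possible. We first introduce some terminology.

Heat leaves $\Dt$ through the compact set
\[
\Sigma:=\overline{D\cap\partial\Dt}\ \cup\ \big(Z\cap\partial\Dt\big).
\]
A path in $\overline D$ is \emph{admissible} if both of its ends lie in $\Sigma$. Let $\delta_{o,\lambda}(x)=o+\lambda(x-o)$. A compact set $K$ is \emph{flexible}, with centre $o\in\R^n$, if $\delta_{o,\lambda}X$ coincides with $X$ in a fixed neighbourhood of $K$ for all $\lambda$ close to $1$. Otherwise $K$ is \emph{rigid}. We set
\[
\ell:=\inf\{\text{length of }\pc:\ \pc\text{ is a rigid admissible path}\}.
\]
Points are flexible, and so is every compact set in a small neighbourhood of a flexible set. By the Arzel\`a--Ascoli theorem, the infimum is therefore attained and positive. If there is no rigid admissible path, we let $\ell$ be any positive number.

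Fix a finite arrangement of hyperplanes such that $D$, $Z$ and $\Dt$ are unions of its relatively open faces. A path is flexible whenever the affine hulls of the faces that it meets have a common point. Let $\mathcal F_j$ be the set of faces of codimension $j$ in the closure of $\Dt$, and let $|F|$ be the $(n-j)$-dimensional measure of $F\in\mathcal F_j$. Let $L_O$ and $L_Z$ be the $(n-1)$-dimensional measures of $D\cap\partial\Dt$ and $Z\cap\partial\Dt$, where a face in $Z$ with $\Dt$ on both sides counts twice.

For $F\in\mathcal F_2$, take a small circle about a point of $F$ in the plane orthogonal to $F$. Its intersection with $D$, parametrised by angle, is the \emph{link} $Y$. It is either the whole circle or a finite union of arcs. For $x>0$ define a symmetric kernel, on the circle and on an arc $(0,\sigma)$ respectively, by
\[
g_x(\theta,\theta')=\frac{\cosh((\pi-|\theta-\theta'|)x)}{2\sinh(\pi x)},
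\qquad
g_x(\theta,\theta')=\frac{y_0(\theta x)\,y_\sigma((\sigma-\theta')x)}{y_*(\sigma x)}\quad(\theta\le\theta').
\]
Here each of $y_0,y_\sigma$ is $\sinh$ if the corresponding end of the arc is Neumann, and $\cosh$ if it is Dirichlet. The function $y_*$ is $\sinh$ if the two ends are of the same type, and $\cosh$ otherwise. On each component of $Y$, let $\varepsilon_i=f(\theta_i+)-f(\theta_i-)$ be the jumps of $f$, with $f$ extended by zero beyond the ends of an arc. Put
\begin{equation}\label{eq:kappa}
G_F(x):=\sum_{\text{components}}\ \sum_{i,j}\varepsilon_i\varepsilon_j\,g_x(\theta_i,\theta_j),
\qquad
\kappa(F):=\int_0^\infty\big(G_F(\infty)-\coth(\tfrac\pi2x)\,G_F(x)\big)\,dx .
\end{equation}
Our first result is the following.

\begin{thm}\label{thm:main}
For every configuration in $\R^n$,
\[
H(t)=|\Dt|-\frac{L_O+2L_Z}{\pi^{1/2}}\,t^{1/2}+\sum_{j=2}^n\Big(\sum_{F\in\mathcal F_j}|F|\,\kappa(F)\Big)t^{j/2}+R(t),
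\]
where, with a constant $K_n$ depending only on $n$,
\[
|R(t)|\le K_n\,|\Dt|\,\frac{t^{1/2}}{\ell}\,e^{-\ell^2/4t},\qquad 0<t\le\ell^2 .
\]
For $j=2$, $\kappa(F)$ is given by \eqref{eq:kappa}. For $j\ge3$ it is given by \eqref{eq:kappaj} and \eqref{eq:omega}, and it is determined by the configuration and the arrangement near any point of $F$.
\end{thm}

For a Neumann arc $(0,\gamma+\beta)$ with $f=\one_{(0,\gamma)}$, we have $G_F(x)=\sinh(\gamma x)\sinh(\beta x)/\sinh((\gamma+\beta)x)$, and \eqref{eq:kappa} is the function $b(\gamma,\beta)$ in \eqref{eq:FG}. The functions $a$ and $c$ are recovered in the same way. Formula \eqref{eq:kappa} also covers the Dirichlet--Open--Open--Dirichlet and Dirichlet--Open--Open--Neumann vertices proposed in \cite[Appendix A]{FG}.

We now turn to the \emph{reflecting polygonal case}. Here $n=2$, $Z=\emptyset$, $\emptyset\ne\Dt\ne D$, and $D$ is a bounded, connected set whose boundary consists of disjoint simple closed polygons. The \emph{vertices} are the corners of $D$, the points of $\Sigma\cap\partial D$, and the points of $\Sigma\cap D$ near which $\Sigma$ is not a segment. They cut $\Sigma$ into \emph{open edges} and $\partial D$ into \emph{reflecting edges}. A path is flexible with centre $o$ exactly when it meets no vertex other than $o$, and $o$ lies on the line of every edge that it meets.

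A \emph{simple chord} is a path in $\overline D$, taken up to reversal, which is of one of the following types and meets vertices only as stated. Here $v,v'$ are distinct vertices in $\Sigma$, and $w\notin\Sigma$ is a corner of $D$.
\begin{enumerate}
\item[(a)] A segment from $v$ to $v'$.
\item[(b)] A perpendicular from $v$ to a reflecting edge, traversed there and back.
\item[(c)] A path from $v$ which ends perpendicularly on an open edge $e$. It is either a segment, or a billiard path with one reflection, in which case $v$ is required to be an endpoint of $e$.
\item[(d)] A segment which leaves an open edge perpendicularly and ends at $w$, traversed there and back.
\item[(e)] A segment from $v$ to $w$, traversed there and back.
\end{enumerate}

At a vertex in $D$, put $\Theta=2\pi$. At a vertex on $\partial D$ with link $(0,\sigma)$, put $\Theta=2\sigma$ and extend $f$ evenly to $\R/\Theta\mathbb Z$. Let $\varepsilon_j$ be the jumps of $f$ on this circle, at the angles $\theta_j$, and let $\theta$ be the direction in which the chord leaves the vertex. At $v$ and $w$ respectively, we define
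\begin{gather*}
d_v:=\frac1{2\Theta}\sum_j\sum_\pm\varepsilon_j\cot\frac{\pi(\theta-\theta_j\pm\pi/2)}{\Theta},\\
S_w:=S(0)+S(2\theta),\qquad\text{where}\quad S(\phi):=\frac1{2\Theta}\sum_\pm\cot\frac{\pi(\pi\pm\phi)}{\Theta}.
\end{gather*}
The chord is \emph{regular} if all the cotangents attached to its vertices are finite. Let $\iota=\frac12$ if it runs along $\partial D$, and $\iota=1$ otherwise. In case (c), let $\varepsilon=1$ if it reaches $e$ from inside $\Dt$, and $\varepsilon=-1$ otherwise. To a regular simple chord we attach two numbers:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c|c}
 &\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}&\text{(e)}\\ \hline
m&7/2&7/2&3&3&4\\
B&\iota(2\pi)^{3/2}\ell^{-1/2}d_vd_{v'}&\frac12(2\pi)^{3/2}\ell^{-1/2}d_v^2&2\pi\varepsilon d_v&-\pi S_w&-4\pi^2\iota^2\ell^{-1}S_wd_v^2
\end{array}
\]

The pairs $(D,\Dt)$ of a given combinatorial type form an open subset of a Euclidean space. The coordinates are the positions of the corners and of the vertices in $D$, and the ratios in which the other vertices divide the sides of $D$. ``Almost every'' refers to Lebesgue measure in these coordinates.

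\begin{thm}\label{thm:sharp}
In the reflecting polygonal case the following hold.
\begin{enumerate}
\item[(i)] $\ell$ is the least length of a simple chord.
\item[(ii)] If there is only one simple chord of length $\ell$ and it is regular, then, as $t\downarrow0$,
\[
R(t)=\frac{B+o(1)}{(\pi t)^{1/2}}\Big(\frac{2t}{\ell}\Big)^{m}e^{-\ell^2/4t}.
\]
\item[(iii)] For almost every pair $(D,\Dt)$ of each combinatorial type, the hypotheses of (ii) hold and $B\ne0$. For these pairs, \eqref{eq:FG} holds if and only if $C\le\ell^2/4$.
\end{enumerate}
\end{thm}

\begin{rem}
For almost every pair, the heat content determines the length of the shortest simple chord, since $-4t\log|R(t)|\to\ell^2$. Some pairs must be excluded. If $D=(0,2)\times(0,h)$ and $\Dt=(0,1)\times(0,h)$, then $\ell=\min\{h,2\}$, whereas $H(t)/h$ does not depend on $h$. We do not determine the optimal exponent for the exceptional pairs or for $n\ge3$, and we do not evaluate $\kappa(F)$ in closed form for $j\ge3$.
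\end{rem}

\textbf{Outline of the paper:} In Section 2 we reduce the asymptotic statements to a theorem on the wave equation. Section 3 contains the model computations which give the coefficients. In Section 4 we compare $X$ with its dilates and obtain the exponent. In Section 5 we classify the shortest rigid paths and compute their contribution. Theorem \ref{thm:sharp}(iii) is proved in Appendix A.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}}

We pass from the heat equation to the wave equation, as in \cite{CGT}. This method was applied to the heat content of smooth sets in \cite{Sch}. Let
\[
C(s):=\cos(s\Lap^{1/2}),\qquad u(s):=C(s)f,\qquad W(s):=\langle u(s),f\rangle .
\]
By the spectral theorem, $W$ is continuous, $|W|\le|\Dt|$, and
\begin{equation}\label{eq:trans}
H(t)=(\pi t)^{-1/2}\int_0^\infty e^{-s^2/4t}\,W(s)\,ds .
\end{equation}
The next theorem is proved in Sections 3 to 5.

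\begin{thm}\label{thm:wave}
Let $\omega_F$ be the local quantities defined in \eqref{eq:omega}, and let $P(s):=\sum_{j=0}^n\sum_{F\in\mathcal F_j}|F|\,\omega_F\,s^j$.
\begin{enumerate}
\item[(i)] $W(s)=P(s)$ for all small $s\ge0$.
\item[(ii)] $P(0)=|\Dt|$, $P'(0)=-\frac12L_O-L_Z$, and $2\omega_F=\kappa(F)$ for $F\in\mathcal F_2$.
\item[(iii)] $W$ is real analytic on $(0,\ell)$.
\item[(iv)] Under the hypotheses of Theorem \ref{thm:sharp}(ii),
\[
W(s)-P(s)=(B+o(1))\,(s-\ell)^{m-1}/\Gamma(m),\qquad s\downarrow\ell .
\]
\end{enumerate}
\end{thm}

By (i) and (iii), $W=P$ on $[0,\ell]$. Replacing $W$ by $P$ in \eqref{eq:trans} gives the polynomial in Theorem \ref{thm:main}, with
\begin{equation}\label{eq:kappaj}
\kappa(F)=2^j\pi^{-1/2}\,\Gamma\big(\tfrac{j+1}2\big)\,\omega_F,\qquad F\in\mathcal F_j .
\end{equation}
In the remaining integral we put $s=\ell+2ty/\ell$ and obtain
\begin{equation}\label{eq:R}
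R(t)=\frac{2t^{1/2}}{\pi^{1/2}\ell}\,e^{-\ell^2/4t}\int_0^\infty e^{-y-ty^2/\ell^2}\,(W-P)(\ell+2ty/\ell)\,dy .
\end{equation}
Since $|P|\le|\Dt|$ on $[0,\ell]$, the extremal property of the Chebyshev polynomial $T_n$ gives
\[
|P(s)|\le|\Dt|\,T_n(2s/\ell-1)\le|\Dt|(4s/\ell)^n,\qquad s\ge\ell .
\]
For $t\le\ell^2$, the integrand in \eqref{eq:R} is therefore bounded by $2|\Dt|(4+8y)^ne^{-y}$. This proves Theorem \ref{thm:main}. Theorem \ref{thm:sharp}(ii) follows from (iv), \eqref{eq:R} and dominated convergence. Theorem \ref{thm:sharp}(i) is contained in Lemma \ref{lem:chords}.

\section{Model computations}

Functions on $D$ are extended by zero to $\R^n$. We begin with finite propagation speed, including the standard proof since $D$ need not be Lipschitz.

\begin{lemma}\label{lem:speed}
\begin{enumerate}
\item[(i)] $C(s)g$ is supported within distance $|s|$ of $\supp g$.
\item[(ii)] If $(D,Z)$ and $(D',Z')$ coincide near the closed $|s|$-neighbourhood of a compact set $K$, then $C(s)\one_K=C'(s)\one_K$ and $\one_KC(s)=\one_KC'(s)$.
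\item[(iii)] $f-C(s)f$ is supported within distance $|s|$ of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By density we may take $g\in C_c^\infty(D)$. Put $h(s)=C(s)g$ for $s\ge0$, and $r=\dist(\cdot,\supp g)$. Let $\varphi$ be smooth, bounded, Lipschitz and non-decreasing, with zero set $(-\infty,0]$. Multiplication by bounded Lipschitz functions preserves $V$, so
\[
\frac d{ds}\int_D\varphi(r-s)\big(h_s^2+|\nabla h|^2\big)
=-\int_D\varphi'(r-s)\big(h_s^2+|\nabla h|^2+2h_s\nabla h\cdot\nabla r\big)\le0 .
\]
The integral on the left vanishes at $s=0$, which proves (i).

For (ii), note that by (i) the solution stays compactly supported in the open set where the two pairs agree. Cutting off test functions shows that it also solves $h_{ss}=-\Lap'h$. Uniqueness gives the first identity, and the second is its adjoint.

For (iii), let $\dist(\supp g,\Sigma)>s$. Up to time $s$, the solution $h$ is supported away from $\Sigma$. There $f$ is locally constant on $D$ and vanishes near $Z$. Hence $\frac{d^2}{ds^2}\langle h,f\rangle=0$, so $\langle g,C(s)f\rangle=\langle g,f\rangle$.
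\end{proof}

By (i), $C(s)$ acts continuously on $L^2_{\rm loc}(\R^n)$. We may therefore allow $\Dt$ to be unbounded in the model configurations below.

For faces $E,F$, write $E\ge F$ if $F\subset\overline E$. The \emph{star} of $F$ is the open set $\bigcup_{E\ge F}E$. The hyperplanes containing $F$ form an arrangement which has one face $E_F\supset E$ for each $E\ge F$, and $F_F=\aff F$. Let $X_F$ be the configuration made of these faces which agrees with $X$ on the star of $F$. Let $\Phi^F_s$ be the function $f\cdot C(s)f$ computed in $X_F$, and let $\pi_E$ be the orthogonal projection onto $\aff E$. By induction on $\codim F$, define $\Psi^F_s$ and $\omega_F$ by
\begin{equation}\label{eq:omega}
\Phi^F_s(x)=\sum_{E\ge F}\one_{E_F}(\pi_Ex)\,\Psi^E_s(x),
\qquad
\omega_F:=\int_{F^\perp}\Psi^F_1 .
\end{equation}
Here $F^\perp$ is the orthogonal complement of $F$ through one of its points. The term $E=F$ in the sum is $\Psi^F_s$. By induction, $\Psi^F_s$ is invariant under translations along $F$, and $\Psi^F_{\lambda s}\circ\delta_{o,\lambda}=\Psi^F_s$ for $o\in\aff F$. Recursions of this kind are familiar from local formulae for polytopes, as in \cite{BV}.

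\begin{lemma}\label{lem:local}
There is a constant $K$ such that each $\Psi^F_s$ is supported within distance $Ks$ of $\aff F$. For small $s>0$,
\[
f(x)\,u(s,x)=\sum_E\one_E(\pi_Ex)\,\Psi^E_s(x)\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
The first claim is trivial in codimension $0$. Suppose that it holds, with some $K\ge1$, for all $E>F$. Let $O\subset O'$ be concentric balls of radii $s$ and $(K+2)s$, with $O'$ in the star of $E_F$ for some $E>F$. Then $\Phi^F_s=\Phi^E_s$ on $O$ by Lemma \ref{lem:speed}.

If $x\in O$, $E'>F$ and $\Psi^{E'}_s(x)\ne0$, then $\pi_{E'}x\in O'$. The ball $O'$ meets $E'_F$ only if $E'\ge E$, and in that case $E'_F\cap O'=E'_E\cap O'$. So on $O$ the terms $E'>F$ in \eqref{eq:omega} add up to $\Phi^E_s$, and therefore $\Psi^F_s=0$ on $O$.

The stars of the faces $E_F$ with $E>F$ are open cones which cover $\R^n\setminus\aff F$. Apply Lebesgue's covering lemma on the unit sphere of $F^\perp$. It shows that, for some $K'$, every point at distance at least $K's$ from $\aff F$ is the centre of such a ball $O$. This completes the induction.

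By \eqref{eq:omega}, $\Psi^E_s=0$ unless $E$ lies in the closure of $\Dt$. For small $s$, both sides of the second claim therefore vanish outside a fixed compact set. Every ball of radius $(K+2)s$ centred in this set lies in a star once $s$ is small, and the same argument applies.
\end{proof}

Integrating the identity in Lemma \ref{lem:local} and scaling proves Theorem \ref{thm:wave}(i).

The model $X_F$ is the product of $\aff F$ with a cone in $F^\perp$. A Fourier transform along $F$ shows that $\Phi^F_s$ can be computed in this cone. In codimension $0$ we get $\omega_F=1$. In codimension $1$, d'Alembert's formula gives $\omega_F=-\frac12$ if $F\subset D\cap\partial\Dt$. It gives $-1$ for each side of $F$ occupied by $\Dt$ if $F\subset Z$, and $0$ in all other cases. This yields $P(0)$ and $P'(0)$.

In codimension $2$, let $A\ge0$ be the square root of $-d^2/d\theta^2$ on the link $Y$, with its boundary conditions. The next formula is an operator form of the conical solutions of Keller and Blank \cite{KB}. It also holds when $Y$ is a circle of any length.

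\begin{lemma}\label{lem:KB}
On the cone over $Y$, the wave with initial datum $f(\theta)$ and zero initial velocity is
\[
u(s,r,\cdot)=
\begin{cases}
\cos(aA)f,& s=r\sin a,\quad 0\le a\le\pi/2,\\
e^{-\alpha A}\cos(\tfrac\pi2A)f,& s=r\cosh\alpha,\quad\alpha\ge0 .
\end{cases}
\]
\end{lemma}

\begin{proof}
The apex has zero capacity, so the Laplacian is the Friedrichs extension and is diagonalised by Hankel transforms \cite{CT}. By continuity on $L^2_{\rm loc}$, we may assume that $Af=\nu f$. If $\nu=0$, the wave is stationary. If $\nu>0$, then $1=\nu\int_0^\infty J_\nu(\lambda r)\,d\lambda/\lambda$, and the integral converges absolutely. Truncating it and passing to the limit gives
\[
u=f\,\nu\int_0^\infty J_\nu(\lambda r)\cos(\lambda s)\,\frac{d\lambda}\lambda .
\]
By \cite[6.693.2]{GR}, this equals $f\cos(\nu a)$ for $s\le r$, and $fe^{-\nu\alpha}\cos(\frac\pi2\nu)$ for $s\ge r$.
\end{proof}

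The following lemma completes the proof of Theorem \ref{thm:wave}(ii).

\begin{lemma}
For $F\in\mathcal F_2$ we have $2\omega_F=\kappa(F)$.
\end{lemma}

\begin{proof}
Inner products are taken in $L^2(Y)$. Put $\Lambda(a)=\langle\cos(aA)f,f\rangle$ and $q=-\Lambda'$. By d'Alembert's formula, $q$ is bounded. For small $a>0$ it equals the constant $J:=-\sum\omega_E$, where the sum is over the faces $E>F$ of codimension $1$. Integrating \eqref{eq:omega} over a disc of radius $\varrho$ gives
\[
\omega_F=\lim_{\varrho\to\infty}\Big(J\varrho+\int_0^\varrho\big(\langle u(1,r,\cdot),f\rangle-\|f\|^2\big)\,r\,dr\Big).
\]
We insert Lemma \ref{lem:KB} and integrate by parts. With $\sin a_\varrho=1/\varrho$, the divergent terms add up to $J\varrho-\frac12J\varrho^2a_\varrho-\frac12J\cot a_\varrho$, which tends to $0$. Hence
\begin{equation}\label{eq:om2}
2\omega_F=\int_0^{\pi/2}\frac{J-q(a)}{\sin^2a}\,da-I,
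\qquad
I:=\int_0^\infty\langle Ae^{-\alpha A}\cos(\tfrac\pi2A)f,f\rangle\sech^2\alpha\,d\alpha .
\end{equation}

Next let $h=x^2(x^2+A^2)^{-1}f$ and $y=h'/x^2$. Then $y'=h-f$ and $-y''+x^2y=f'$. Moreover $y=0$ at a Neumann end and $y'=-f$ at a Dirichlet end. So $xy=\sum_j\varepsilon_jg_x(\cdot,\theta_j)$ on each component, and
\begin{equation}\label{eq:G}
G_F(x)=-x\langle y',f\rangle=x\langle A^2(x^2+A^2)^{-1}f,f\rangle=x\int_0^\infty e^{-xa}q(a)\,da .
\end{equation}
In particular $G_F(\infty)=J$ and $\int_0^\infty(J-G_F)\,dx=\int_0^\infty(J-q)a^{-2}\,da$.

Let $\mu(a)=\one_{(0,\pi/2)}(a)\sin^{-2}a-a^{-2}$, so that $\int_0^\infty\mu=0$. By \eqref{eq:kappa} and \eqref{eq:om2}, it remains to show that
\begin{equation}\label{eq:left}
\int_0^\infty\big(\coth(\tfrac\pi2x)-1\big)G_F(x)\,dx=\int_0^\infty q\mu\,da+I .
\end{equation}
Differentiating the classical formula $\int_0^\infty2\sin(x\zeta)(e^{\pi x}-1)^{-1}dx=\coth\zeta-\zeta^{-1}$ and taking the Laplace transform gives, for $\nu>0$,
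\[
\int_0^\infty\big(\coth(\tfrac\pi2x)-1\big)\frac{x\nu^2}{x^2+\nu^2}\,dx
=\nu\int_0^\infty e^{-\nu\zeta}\big(\zeta^{-2}-\sinh^{-2}\zeta\big)\,d\zeta .
\]
We deform the last contour so that it begins with the segment $[0,i\pi/2]$. From $i\pi/2$ we continue vertically for the term $\zeta^{-2}$, and horizontally for the term $\sinh^{-2}\zeta$. Taking real parts, the right-hand side becomes
\[
\int_0^\infty\nu\sin(\nu a)\,\mu(a)\,da+\nu\cos(\tfrac\pi2\nu)\int_0^\infty e^{-\nu\alpha}\sech^2\alpha\,d\alpha .
\]
Summing over the spectral decomposition of $f$ gives \eqref{eq:left}. In the first term the summation is justified by an integration by parts, since $\mu$ has bounded variation and the series for $\Lambda$ converges uniformly.
\end{proof}

\section{Comparisons with dilated configurations}

We now prove Theorem \ref{thm:wave}(iii). We write $W$ as a finite sum of terms, each of which sees only a flexible set. In such a term a change of time can be exchanged for a dilation of some cut-off functions. The splitting uses Chebyshev polynomials, in the spirit of \cite{Ca}, and the cut-off functions are those of Ehrenpreis, see \cite[\S\S1.4, 8.4]{Ho}.

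Fix $s_0\in(0,\ell)$. For a large integer $N$, put $\tau_0=s_0/N$ and $r=N^{-2}$. Tile $\R^n$ by cubes of diameter $r$. A \emph{chain} is a sequence $x_0,\dots,x_k$ of centres of cubes, with $k\le N$, such that
\[
\dist(x_i,D)\le r,\qquad |x_i-x_{i-1}|\le\tau_0+3r,\qquad \dist(x_0,\Sigma),\ \dist(x_k,\Sigma)\le\tau_0+2r .
\]
For each $N$ there are finitely many chains.

\begin{lemma}\label{lem:chain}
If $N$ is large enough, then for every chain the union of the closed balls of radius $2\tau_0$ about its points is flexible.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $N\to\infty$. The polygonal lines through their points have length at most $s_0+3/N$. A subsequence converges uniformly to an admissible path of length at most $s_0<\ell$, which must be flexible. The unions of balls eventually lie in any given neighbourhood of this path, so they are flexible too. This is a contradiction.
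\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave}(iii)]
Fix $N$ as in Lemma \ref{lem:chain}, so large that $2r<\tau_0$ and $W=P$ near $\tau_0$. We have $C(N\tau)=T_N(C(\tau))$, and $T_N(y)=1-N^2(1-y)+(1-y)^2Q(y)$ for a polynomial $Q$ of degree $N-2$. With $g_\tau=f-C(\tau)f$, it follows that
\[
W(N\tau)=|\Dt|-N^2\big(|\Dt|-W(\tau)\big)+\langle Q(C(\tau))g_\tau,g_\tau\rangle .
\]
It therefore suffices to show that $\langle C(\tau)^kg_\tau,g_\tau\rangle$ is analytic at $\tau_0$ for $0\le k\le N$.

Let $p\ge1$. Below, the constants $K_i$ do not depend on $p$. For each centre $x$, let $\chi_x$ be the indicator function of its cube, convolved $p$ times with a standard mollifier of radius $r/(2p)$. The $\chi_x$ form a partition of unity, and $\chi_x$ is supported within distance $r$ of $x$. Placing each derivative on a different mollifier, we see that the directional derivatives of $\chi_x$ of order $j\le p$ are bounded by $(K_1p)^j$.

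By Lemma \ref{lem:speed}(i) and (iii), for $|\tau-\tau_0|<r$ the function $\langle C(\tau)^kg_\tau,g_\tau\rangle$ is the sum over all chains $x_0,\dots,x_k$ of
\[
\Xi(\tau):=\langle\chi_{x_k}C(\tau)\chi_{x_{k-1}}\cdots C(\tau)\chi_{x_0}g_\tau,\ g_\tau\rangle .
\]
Fix a chain, let $o$ be a centre for it given by Lemma \ref{lem:chain}, and put $\chi^\lambda_x=\chi_x\circ\delta_{o,\lambda}$. By scaling,
\begin{equation}\label{eq:scale}
\Xi(\lambda\tau_0)=\lambda^n\langle\chi^\lambda_{x_k}C(\tau_0)\chi^\lambda_{x_{k-1}}\cdots C(\tau_0)\chi^\lambda_{x_0}g_{\tau_0},\ g_{\tau_0}\rangle ,
\end{equation}
where $C(\tau_0)$ and $g_{\tau_0}$ are computed in $\delta_{o,1/\lambda}X$.

Let $\lambda$ lie in a small neighbourhood of $1$, chosen independently of $p$. Then $\chi^\lambda_{x_i}$ is supported within distance $2r$ of $x_i$, and $\delta_{o,1/\lambda}X$ coincides with $X$ within distance $2\tau_0$ of each $x_i$. By Lemma \ref{lem:speed}, \eqref{eq:scale} remains true when $C(\tau_0)$ and $g_{\tau_0}$ are computed in $X$.

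Now only $\lambda^n$ and the cut-off functions depend on $\lambda$. Since $\|C(\tau_0)\|\le1$, Leibniz's rule gives $|\partial_\lambda^p\,\Xi(\lambda\tau_0)|\le(K_2p)^p$. Summing over the chains, we obtain
\[
\big|\partial_\tau^p\langle C(\tau)^kg_\tau,g_\tau\rangle\big|\le K_3^p\,p!
\]
for all $p\ge1$, on a fixed neighbourhood of $\tau_0$. This proves analyticity.
\end{proof}

\section{The contribution of the shortest chord}

From now on we work in the reflecting polygonal case. A \emph{chord} is an admissible polygonal path of positive length with two properties. It turns only at corners of $D$ or by reflection in a side of $D$. At each end, it either stops at a vertex or is perpendicular to an open edge. Simple chords are chords. We will use the fact that a shortest path in $\overline D$ is polygonal and turns only at corners.

\begin{lemma}\label{lem:chords}
\begin{enumerate}
\item[(i)] Every chord is rigid, and so has length at least $\ell$.
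\item[(ii)] Let $\pc$ be a rigid admissible path of length $\ell$ which meets a vertex. Then $\pc$ is a simple chord, or it consists of halves of two simple chords of length $\ell$ and of type (d) or (e).
\item[(iii)] A path as in (ii) exists.
\item[(iv)] Under the hypotheses of Theorem \ref{thm:sharp}(ii), there is only one chord of length $\ell$, up to reversal.
\end{enumerate}
\end{lemma}

\begin{proof}
Paths are parametrised by arc length.

(i) Suppose that a chord $\pc$ is flexible with centre $o$. The function $(\pc(s)-o)\cdot\pc'(s)$ has derivative $1$ on each segment. It is continuous at a reflection because $o$ lies on the line of the side, and at a corner because that corner is $o$. It vanishes at both ends, which is impossible.

(ii) Suppose first that $\pc$ meets a corner $w\notin\Sigma$. A shortest path from $\Sigma$ to such a corner, traversed there and back, is a chord. By (i), every such corner is at distance at least $\ell/2$ from $\Sigma$ in $\overline D$. So $w$ cuts $\pc$ into two shortest paths from $w$ to $\Sigma$, each of length $\ell/2$ and with no vertex in its interior. They are segments, and their doubles are of type (d) or (e).

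Now suppose that $\pc$ meets no such corner, but meets a vertex $v\in\Sigma$. This can happen only at an end of $\pc$. Otherwise $v$ would cut $\pc$ into two shorter admissible paths, both flexible with centre $v$, and $\pc$ would be flexible. Say $\pc(0)=v$. By rigidity, some point $z=\pc(s_1)$ is another vertex or lies on an edge whose line misses $v$. Every admissible path from $v$ which meets that vertex or edge is rigid.

If $z\in\Sigma$, minimality gives $s_1=\ell$, and $\pc$ is a segment of type (a) or (c). If $z$ lies on a reflecting edge, minimality shows that $\pc$ consists of two segments which obey the law of reflection at $z$. It also shows that $\pc$ ends at a vertex or perpendicularly to an open edge. Cutting off the turn at $z$, we see that $\pc(\ell)$ is at distance less than $\ell$ from $v$ in $\overline D$. But a shortest path from $v$ to another vertex in $\Sigma$, or to the closure of an open edge not ending at $v$, is a chord. By (i), $\pc(\ell)$ is therefore $v$ or lies on an open edge ending at $v$. So $\pc$ is of type (b) or (c).

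(iii) Let $\pc$ be a rigid admissible path of length $\ell$ which meets no vertex. Mark its two ends, and one point on each further edge that it meets. Consecutive marked points lie on different edges, and any admissible path which meets all these edges is rigid.

By minimality, $\pc$ is straight between marked points. Since these segments contain no vertex, they are transversal to the edges at their ends and their interiors lie in $D$. Varying the marked points shows that $\pc$ is perpendicular to the first and last edge, and either crosses straight or is reflected at every other marked point. Unfold $\pc$ to a segment and displace it parallel to itself. As long as no vertex is met, this gives rigid admissible paths of length $\ell$. The initial point moves along a bounded edge, so the family has a limit which meets a vertex. A limit of rigid paths is rigid.

(iv) Let $M$ be the double of $D$ along $\partial D$. It is a closed flat surface with a cone point of angle $\Theta$ over each corner. By (i) and (ii), we need only exclude a chord of length $\ell$ which meets no vertex.

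Lift such a chord to a geodesic in $M$, and displace it parallel to itself until it first meets a vertex. It sweeps out an immersed rectangle with two sides on open edges. By (ii), the final side is a lift of the given simple chord. If this chord ends at a vertex, the right angle of the rectangle there shows that $f$ jumps at $\theta+\frac\pi2$ or $\theta-\frac\pi2$. If it is of type (d), the straight angle at $w$ shows that $0$ or $2\theta$ is congruent to $\pm\pi$ modulo $\Theta$. Both conclusions contradict regularity.
\end{proof}

We extend $f$ and $u$ evenly to $M$. Then $u$ solves the wave equation for the Friedrichs Laplacian of $M$. A \emph{ray} is a unit speed geodesic in the smooth part of $M$, parametrised by time. It is \emph{singular} for a real solution if the corresponding bicharacteristic lies in the wave front set. We use three known results.
\begin{enumerate}
\item[(P1)] A ray which is singular at one time is singular throughout \cite[\S26.1]{Ho}.
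\item[(P2)] If no singular ray arrives at a cone point at a given time, then no singular ray leaves it at that time \cite{CT,MW}.
\item[(P3)] On the cone of angle $\Theta$, let $\theta-\theta'\notin\pm\pi+\Theta\mathbb Z$. Near $s=r+r'$, the kernel of $\Lap^{-1/2}\sin(s\Lap^{1/2})$ is a smooth function plus, for $s>r+r'$, the term
\[
-\frac1{2\pi\Theta}\sum_\pm\int_0^{y_1}\big(s^2-r^2-r'^2-2rr'\cosh y\big)^{-1/2}\frac{\sin\psi_\pm}{\cosh(2\pi y/\Theta)-\cos\psi_\pm}\,dy .
\]
Here $\psi_\pm=2\pi(\pi\pm(\theta-\theta'))/\Theta$, and $y_1$ is the positive zero of the first bracket. See \cite[II, \S4]{CT} or \cite[\S1]{BFM}.
\end{enumerate}
The substitution $\sinh(y/2)=\sinh(y_1/2)\sin\phi$ shows that the term in (P3) is smooth up to $s=r+r'$, where it equals $-S(\theta-\theta')/(2\sqrt{rr'})$.

\begin{proof}[Proof of Theorem \ref{thm:wave}(iv)]
Let $\pc$ be the shortest chord. Put $z=-ik$, where $k\to+\infty$, and for $\rho\in C_c^\infty(\R)$ let $U^\rho=\int\rho(s)e^{-zs}u(s)\,ds$. By a \emph{bump at $s$} we mean such a function $\rho\ge0$ with $\rho(s)>0$ and with sufficiently small support. Since $\int_Mu(s)u(s')=W(s+s')+W(s-s')$, we have
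\begin{equation}\label{eq:pair}
\int_MU^{\rho_1}U^{\rho_2}=\int(\rho_1*\rho_2)(s)\,e^{-zs}\,W(s)\,ds+O(k^{-\infty}).
\end{equation}
Fix a small $\eta>0$, and let $\rho_1,\rho_2$ be bumps at $\ell-\eta$ and $\eta$.

\emph{Step 1: localisation.} For small $s>0$, the solution $u$ is given locally by d'Alembert's formula and Lemma \ref{lem:KB}. Its singular rays therefore leave $\Sigma$ at time $0$, either from a vertex or perpendicularly to an open edge. By (P1) and (P2), every later singular ray continues such a ray along a geodesic which is broken only at cone points.

Near a cone point, Lemma \ref{lem:KB} shows that $u$ is a smooth $L^2$-valued function of $s$ near $\eta$. So $U^{\rho_2}=O(k^{-\infty})$ there. Elsewhere, up to $O(k^{-\infty})$, the left side of \eqref{eq:pair} comes from small phase space neighbourhoods of the points where singular rays at the times $\ell-\eta$ and $\eta$ meet with opposite velocities. Two such rays join to form a path which projects to a chord of length $\ell$. By Lemma \ref{lem:chords}(iv), there is one contribution for each oriented lift of $\pc$ to $M$, and there are no others.

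\emph{Step 2: the fronts from the ends.} By a \emph{front} of order $\beta$ and amplitude $a$ we mean a function
\[
z^{-\beta-1}e^{-z\varphi}\big(\rho(\varphi)\,a+O(k^{-1})\big),
\]
where the error estimate holds with all derivatives. For a \emph{plane} front, $\varphi$ is the distance from a line and $a$ is constant. For a \emph{circular} front of strength $b$, $\varphi$ is the distance $r$ from a point plus a constant, and $a=b(\theta)r^{-1/2}$.

Near an open edge, at distance $\varphi$ from it, $u$ is a constant plus $-\frac\varepsilon2\one_{\{s>\varphi\}}$. Here $\varepsilon=1$ on the side of $\Dt$, and $\varepsilon=-1$ on the other side. This gives a plane front with
\begin{equation}\label{eq:edge}
\beta=0,\qquad a=-\varepsilon/2 .
\end{equation}

At an end $v$ which is a vertex, regularity implies that $g=\cos(\frac\pi2A)f=\frac12\sum_\pm f(\cdot\pm\frac\pi2)$ is constant near $\theta$. The function $Af$ is the periodic Hilbert transform of $f'$, that is
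\[
Af=\frac1\Theta\sum_j\varepsilon_j\cot\frac{\pi(\cdot-\theta_j)}\Theta .
\]
Hence $Ag(\theta)=d_v$. The function $e^{-\alpha A}g$ is harmonic in $(\alpha,\theta)$. By Schwarz reflection, $e^{-\alpha A}g-g$ is locally analytic and odd in $\alpha$, with derivative $-d_v$ at $(0,\theta)$. Also $\alpha^2$ is a smooth function of $(s-r)/r$, with leading term $2(s-r)/r$. So Lemma \ref{lem:KB} gives a circular front with
\begin{equation}\label{eq:vertex}
\beta=\tfrac12,\qquad b=-(\pi/2)^{1/2}d_v .
\end{equation}

Develop a thin neighbourhood of the lifted chord into the model plane or cone. The difference between $u$ and the model solution vanishes near the ray for small times. By (P1), $U^\rho$ is microlocally equal to the model front along the ray, until it reaches a cone point.

\emph{Step 3: two opposite fronts.} Consider a circular front with centre $o$ and data $\rho,\beta,b,\varphi$. Suppose that it meets a second front, with data $\rho',\beta',a',\varphi'$, along a segment on which $\nabla\varphi=-\nabla\varphi'$. On this segment $\varphi+\varphi'$ is a constant $T$. Its transversal second derivative is $1/r+1/r'$, where $r'$ is the distance from the second centre, and $1/r'=0$ for a plane front. In both cases
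\[
r^{-1/2}a'\,(1/r+1/r')^{-1/2}=a'(o).
\]
We apply stationary phase across the segment and integrate along it. The integral of the product of the two fronts is then
\begin{equation}\label{eq:sp}
z^{-\beta-\beta'-5/2}\,e^{-zT}\Big((2\pi)^{1/2}\,b\,a'(o)\,(\rho*\rho')(T)+O(k^{-1})\Big).
\end{equation}

In cases (a) and (b), each oriented lift thus contributes the coefficient $\frac\pi2(2\pi/\ell)^{1/2}d_vd_{v'}$ with the power $z^{-7/2}$, where $v'=v$ in case (b). In case (c) it contributes $\frac\pi2\varepsilon d_v$ with the power $z^{-3}$. The numbers of oriented lifts are $4\iota$, $2$ and $4$ respectively. This gives the first three values of $m$ and $B$.

\emph{Step 4: diffraction.} In cases (d) and (e), the first half of $\pc$ is the only shortest path from $\Sigma$ to $w$. Its lifts arrive at $w$ from the angles $\theta'=\pm\theta$. They are the only singular rays which can meet the circle $r=\eta$ about $w$ at time $\ell/2-\eta$.

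Multiply the Cauchy data of $u$ at that time by a cut-off function which has small support and equals $1$ near the points $(\eta,\pm\theta)$. Let $u_1$ be the resulting solution on the infinite cone at $w$. By (P2) and (P1), $u-u_1$ is not singular on the rays which leave $w$ at time $\ell/2$. So we may replace $u$ by $u_1$ along these rays.

Choose $\rho_1=\rho*\rho'$, with bumps $\rho$ at $\ell/2-\eta$ and $\rho'$ at $\ell/2$. The identity $u_1(s+s')+u_1(s-s')=2C(s')u_1(s)$ gives
\[
U_1^{\rho_1}=2\int\rho'(s')\,e^{-zs'}\,C(s')U_1^\rho\,ds'+O(k^{-\infty}).
\]
We evaluate this near $(r,\theta'')$, where $r=\ell/2-\eta$ and $\theta''=\pm\theta$. By regularity, (P3) applies. It shows that the kernel acting on $U_1^\rho$ is, in the variable of integration, a circular front with centre $w$, phase $r+r'$, order $-1$ and strength $-S(\theta''-\theta')r^{-1/2}$.

Let $\beta$ and $a$ be the order and amplitude of the incident front, given by \eqref{eq:edge} or \eqref{eq:vertex}. By \eqref{eq:sp}, each incident lift produces an outgoing circular front of order $\beta+\frac12$ and strength $-(2\pi)^{1/2}S(\theta''-\theta')\,a(w)$. A second use of \eqref{eq:sp}, now with $U^{\rho_2}$, shows that the lift $(\theta',\theta'')$ contributes
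\[
-2\pi\,S(\theta''-\theta')\,a(w)^2
\]
with the power $z^{-2\beta-3}$. The sum of $S(\theta''-\theta')$ over the lifts is $2\iota^2S_w$. Moreover $a(w)^2=\frac14$ and $\iota=1$ in case (d), while $a(w)^2=\pi d_v^2/\ell$ in case (e). This gives the last two values of $m$ and $B$.

\emph{Step 5: conclusion.} Put $\rho_0=\rho_1*\rho_2$, so that $\rho_0(\ell)>0$. We have shown that \eqref{eq:pair} equals $\rho_0(\ell)Bz^{-m}e^{-z\ell}+O(k^{-m-1})$. Hence the real function
\[
\rho_0(s)\Big(W(s)-P(s)-B\,(s-\ell)_+^{m-1}/\Gamma(m)\Big)
\]
has Fourier transform $O(|k|^{-m-1})$. It therefore belongs to the H\"older class $C^{m-1/4}$. It vanishes for $s\le\ell$, so it is $O((s-\ell)^{m-1/4})$ as $s\downarrow\ell$.
\end{proof}

\appendix
\section{Generic polygons}

We prove Theorem \ref{thm:sharp}(iii). A simple chord is specified by the vertices and edges named in its definition, so there are finitely many possibilities. Near a pair for which a given simple chord exists, its length and the angles at its vertices are analytic functions of the coordinates. The zero set of a non-zero analytic function is null, and countably many such neighbourhoods suffice. The result therefore follows from the next two lemmas. Note that projective maps close to the identity preserve the combinatorial type.

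\begin{lemma}
The lengths of two different simple chords are not identically equal.
\end{lemma}

\begin{proof}
In cases (a) and (e), the length is a multiple of the distance between two vertices. In the other cases, it is the distance from a vertex to a line multiplied by $1$, $2$ or $2|\cos\phi|$. The last factor occurs for a reflected chord of type (c), where the line is that of the reflecting edge and $\phi$ is its angle with $e$.

Apply the projective maps $x\mapsto x/(1+\xi\cdot x)$, $\xi\in\R^2$. Squared lengths become rational functions of $\xi$, so an identity for small $\xi$ holds for all $\xi$. The line $\mathbf n\cdot x=1$ is sent to the line $(\mathbf n+\xi)\cdot x=1$. Its distance from a vertex $v$ becomes
\[
\frac{|\mathbf n\cdot v-1|}{|1+\xi\cdot v|\,|\mathbf n+\xi|}.
\]

First take the origin in general position. The length then blows up along the line $1+\xi\cdot v=0$ exactly when $v$ is a vertex of the chord. The factor $\cos\phi$ does not affect this, since it vanishes only on a circle. So the length function determines the vertices of the chord. If there are two of them, they determine the chord.

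If there is one vertex, take it as the origin. The length becomes
\[
\frac1{|\mathbf n+\xi|},\qquad\frac2{|\mathbf n+\xi|}\qquad\text{or}\qquad\frac{2|(\mathbf n+\xi)\cdot\mathbf n_e|}{|\mathbf n+\xi|^2},
\]
where $\mathbf n_e$ is a unit normal to $e$. This function determines the line, the factor and, in the last case, the line of $e$. These data determine the chord.
\end{proof}

\begin{lemma}
No cotangent attached to a simple chord is identically infinite, and none of its factors $d_v$, $d_{v'}$, $S_w$ vanishes identically.
\end{lemma}

\begin{proof}
Let $o$ be a vertex of the chord. We use three deformations.

First, if $o$ is a corner, then its angle $\sigma\ne\pi$ can be varied by linear maps.

Second, let $p$ be a vertex joined to $o$ by an open edge, or by the chord if the chord does not run along $\partial D$. Move $p$ transversally to $op$, keeping it on its side of $D$ if it lies in the interior of one. If $p$ is a corner, then two sides move, and neither contains $o$. Any other vertex on these sides which is joined to $o$ in the same way is slid along its line to $o$. This varies the direction of $op$, and fixes $\sigma$ and the directions of all other such segments.

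Third, for types (b), (c) and (d), apply $x\mapsto x/(1+\xi\cdot x)$ with origin $o$. This fixes every line through $o$ and rotates the line which defines the chord. So it varies $\theta$ alone.

Combining these deformations, we can vary $\theta$ and the directions of the open edges at $o$ one at a time, with $\sigma$ fixed. The only exception is that $\theta$ is tied to an edge along which the chord runs. Every cotangent therefore has a non-constant argument, or else equals $\pm\cot(\pi^2/2\Theta)$ with $\Theta=2\pi$, which is finite. This proves the first claim, and we may now assume that the chord is regular.

An open edge at $v$ in the direction $\theta_j$ gives a jump $\varepsilon_j$ at $\theta_j$. If $v\in\partial D$, it also gives a jump $-\varepsilon_j$ at $-\theta_j$. Hence $d_v$ is strictly monotone in $\theta_j$ for fixed $\theta$. This shows that $d_v\not\equiv0$, unless there is only one open edge at $v$ and the chord runs along it. In that case $v\in\partial D$ and
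\[
d_v=-\frac{\varepsilon_1}{2\Theta}\sum_\pm\cot\frac{\pi(2\theta\pm\pi/2)}\Theta ,
\]
which is strictly monotone in $\theta=\theta_1$.

Finally, at $w$ we have
\[
S(\phi)=\frac{\sin(\pi^2/\sigma)}{2\sigma\big(\cos(\pi\phi/\sigma)-\cos(\pi^2/\sigma)\big)} .
\]
After varying $\sigma$, we may assume that $\sin(\pi^2/\sigma)\ne0$. If the chord runs along $\partial D$, then $S_w=2S(0)\ne0$. Otherwise $\theta$ can be varied alone, and $S_w$ is a non-constant function of it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vdBGG} M.~van den Berg, P.~B. Gilkey, and K.~Gittins. Heat flow from polygons. \emph{Potential Anal.}, 53:1043--1062, 2020.

\bibitem{BGKK} M.~van den Berg, P.~Gilkey, K.~Kirsten, and V.~A. Kozlov. Heat content asymptotics for Riemannian manifolds with Zaremba boundary conditions. arXiv:math-ph/0506076.

\bibitem{vdBG} M.~van den Berg and K.~Gittins. On the heat content of a polygon. \emph{J. Geom. Anal.}, 26:2231--2264, 2016.

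\bibitem{vdBS} M.~van den Berg and S.~Srisatkunarajah. Heat flow and Brownian motion for a region in $\R^2$ with a polygonal boundary. \emph{Probab. Theory Related Fields}, 86:41--52, 1990.

\bibitem{BV} N.~Berline and M.~Vergne. Local Euler--Maclaurin formula for polytopes. \emph{Mosc. Math. J.}, 7:355--386, 2007.

\bibitem{BFM} M.~D. Blair, G.~A. Ford, and J.~L. Marzuola. Strichartz estimates for the wave equation on flat cones. \emph{Int. Math. Res. Not.}, 2013. arXiv:1105.5410.

\bibitem{Ca} T.~K. Carne. A transmutation formula for Markov chains. \emph{Bull. Sci. Math.}, 109:399--405, 1985.

\bibitem{CGT} J.~Cheeger, M.~Gromov, and M.~Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.}, 17:15--53, 1982.

\bibitem{CT} J.~Cheeger and M.~Taylor. On the diffraction of waves by conical singularities. I, II. \emph{Comm. Pure Appl. Math.}, 35:275--331 and 487--529, 1982.

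\bibitem{FG} S.~Farrington and K.~Gittins. Heat flow in polygons with reflecting edges. \emph{Integral Equations Operator Theory}, 95, Article 27, 2023. arXiv:2210.06834.

\bibitem{GR} I.~S. Gradshteyn and I.~M. Ryzhik. \emph{Table of integrals, series, and products}. Academic Press, eighth edition, 2015.

\bibitem{Ho} L.~H\"ormander. \emph{The analysis of linear partial differential operators I--IV}. Springer, 1983--1985.

\bibitem{KB} J.~B. Keller and A.~Blank. Diffraction and reflection of pulses by wedges and corners. \emph{Comm. Pure Appl. Math.}, 4:75--94, 1951.

\bibitem{Ma} G.~M\aa rdby. Beyond three terms: exponential bounds in the Neumann heat trace of polygons. arXiv:2606.04937.

\bibitem{MR} G.~M\aa rdby and J.~Rowlett. Spectral invariants of integrable polygons. arXiv:2409.14391.

\bibitem{MW} R.~Melrose and J.~Wunsch. Propagation of singularities for the wave equation on conic manifolds. \emph{Invent. Math.}, 156:235--299, 2004.

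\bibitem{Sch} N.~Schilling. Short-time heat content asymptotics via the wave and eikonal equations. arXiv:2001.08789.

\bibitem{SS} Z.~Schuss and A.~Spivak. On recovering the shape of a domain from the trace of the heat kernel. arXiv:math-ph/0501008.

\end{thebibliography}
\end{document}
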